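\documentclass[leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{assum}[Thm]{Assumption}
\numberwithin{equation}{section}

\title[Stable geodesics on a Kummer K3]{Stable Geodesics on a Kummer K3 Surface via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

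\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Lye's restrictions on stable, closed geodesics in Kummer K3 surfaces near the orbifold limit, including the metric estimates of R.~Kobayashi on which they rest. On a compact K\"ahler surface, an exact $(1,1)$-form has the same $L^2$-norm as its trace. This identity, one interior Schauder estimate and the contraction principle supply all the analysis needed for the geodesics. We also recover Kobayashi's bounds on the potential and Lye's theorem on totally geodesic tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Ricci-flat metrics which Yau's theorem \cite{Yau} provides on a K3 surface are not known in closed form. Page \cite{Page} and Gibbons--Pope \cite{GP} proposed to approximate some of them by inserting sixteen small Eguchi--Hanson spaces \cite{EH} into a flat orbifold $T^4/\{\pm1\}$. The outcome is an explicit K\"ahler metric $g$, the patchwork metric, on a Kummer K3 surface $X$. Kobayashi \cite{Kob} estimated its distance from the Ricci-flat metric $\tg$ in the same K\"ahler class, and Lye \cite{Lye} used these estimates to restrict the position of stable, closed geodesics.

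\begin{Def}
A closed geodesic $\gamma\colon\R/\ell\Z\to Y$ of unit speed in a Riemannian manifold $Y$ is \textbf{stable} if
\[\int_0^\ell\Big(|\nabla_{\dot\gamma}\xi|^2-\ip{R(\xi,\dot\gamma)\dot\gamma}{\xi}\Big)\,dt\geq0\]
for every smooth, or equivalently every Lipschitz, periodic vector field $\xi$ along $\gamma$.
\end{Def}

Gao and Douglas \cite{GD} have conjectured on physical grounds that compact Calabi--Yau manifolds carry many such geodesics. Lye's main results say where they cannot be. In the statements, $E=\bigcup E_i$ is the exceptional divisor, and $U_i\supset E_i$ is a fixed neighbourhood containing the Eguchi--Hanson region and the neck in which it is glued in. As in \cite{Lye}, the ratios of the areas of the $E_i$ are assumed to be bounded.

\begin{Thm}[\cite{Lye}]\label{Thm:A}
If the area of $E$ is sufficiently small, then $E$ has an open neighbourhood which is disjoint from all stable, closed geodesics of $g$ and of $\tg$.
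\end{Thm}

\begin{Thm}[\cite{Lye}]\label{Thm:B}
If the area of $E$ is sufficiently small, then no $U_i$ contains a stable, closed geodesic of $g$ or of $\tg$.
\end{Thm}

His third result points in the opposite direction.

\begin{Thm}[\cite{Lye}]\label{Thm:C}
Suppose that $X$ comes from the square lattice and that the $E_i$ have equal areas. Then $(X,\tg)$ contains totally geodesic tori, each of which passes through a zero of the Riemann tensor of $\tg$. Such a torus is flat if a minimum point of its Gauss curvature is a local minimum of the holomorphic sectional curvature of $X$, in the sense of Proposition~\ref{Prop:Tori}.
\end{Thm}

Our purpose is to prove these theorems simply. Most of the work behind the first two lies in comparing $g$ and $\tg$ up to second derivatives. In \cite{Lye} this takes uniform Poincar\'e and Sobolev inequalities, Moser iteration, Yau's second order estimate, Evans--Krylov theory and Schauder estimates along a continuity path. Gluing proofs replace this chain by a bound for the inverse Laplacian of the degenerating metric. Donaldson \cite{Don} patches together inverses on manifolds with cylindrical ends, while Biquard--Minerbe \cite{BM} and Jiang \cite{Jiang} use weighted spaces. Fu, Liu, Xiao and Yau \cite{FLXY} construct and estimate the Green operator for the square lattice, and obtain much finer expansions than we need. The treatment closest to ours is that of Shackleton \cite{Sha}, who works in unweighted H\"older and Sobolev spaces, using the integrated Bochner formula and the Li--Yau bound for the first eigenvalue.

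We do not estimate the inverse Laplacian. The Monge--Amp\`ere equation only involves $\ddb\Delta^{-1}$, and by Stokes' theorem this operator preserves $L^2$-norms, whatever the metric. So we enlarge $X$ until the $E_i$ have size one. The diameter tends to infinity and the first eigenvalue to zero, but neither enters the argument. The local geometry is now bounded and the error is small in $L^2\cap C^{2,1/2}$, and the contraction principle applies in that space. The entire argument is in Section~\ref{Sub:Metric}.

The $L^2$-identity is classical: it says that the self-dual and anti-self-dual parts of an exact $2$-form have equal norms. The idea of combining a global $L^2$-bound for an exact form with elliptic estimates at the scale of the bubble comes from Joyce's construction of $G_2$-metrics \cite[Chapter 11]{Joyce}. Our observation is that on a Kummer surface it yields Kobayashi's exponents at once. For the geodesics we keep Lye's plan, which combines a criterion of Bourguignon and Yau \cite{BY} with a convexity argument in the manner of Tsai and Wang \cite{TW}. We localise the criterion so that it applies to $g$ as well, and we use $|z|^2$ as the convex function, which removes the computations with the distance to $E$. Related results for collapsing K3 surfaces are due to Oliveira \cite{Oli}.

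Section~\ref{Sec:Kummer} describes the metrics and states the estimates. Theorems~\ref{Thm:A} and~\ref{Thm:B} are proved in Section~\ref{Sec:NoGo}, and Theorem~\ref{Thm:C} in Section~\ref{Sec:Special}. The estimates are proved in Section~\ref{Sec:Estimates}, which is independent of Sections~\ref{Sec:NoGo} and~\ref{Sec:Special}.

As for notation, $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$ is the curvature tensor, $\sec$ is the sectional curvature, and $\nabla^k$ is the full $k$-th covariant derivative. We write $\Delta$ for half the trace of $\nabla^2$, so that $\Delta\varphi=\operatorname{tr}_\omega\ddb\varphi$ for a function $\varphi$. The ball of radius $t$ about $0\in\C^2$ is $B_t$.

\section{The Kummer Construction}\label{Sec:Kummer}
Put $u=|z|^2$ on $\C^2$, and let $g_0$ be the flat metric with K\"ahler form $\omega_0=\ddb u$. For $b>0$ the \textbf{Eguchi--Hanson potential} is
\[P_b=s-b\arsinh(b/u),\qquad s=\sqrt{b^2+u^2}.\]
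The form $\ddb P_b$ defines a complete hyperk\"ahler metric $g^{EH}_b$ on the minimal resolution of $\C^2/\{\pm1\}$, with
\begin{equation}\label{eq:EHcurv}
|R|=c_0\,b^2s^{-3}
\end{equation}
for a numerical constant $c_0>0$; see \cite{EH}, \cite{Cal}. The dilation $z\mapsto\sqrt b\,z$ pulls $g_b^{EH}$ back to $b\,g_1^{EH}$. For any function $P(u)$, the eigenvalues of $\ddb P$ relative to $\omega_0$ are $P'$ on $z^\perp$ and $(uP')'$ on $\C z$. For $P_b$ they are
\begin{equation}\label{eq:EHeig}
s/u\qquad\text{and}\qquad u/s,
\end{equation}
so $g_b^{EH}$ and $g_0$ have the same volume form.

Let $\Gamma\subset\C^2$ be a lattice. The minimal resolution $X$ of $(\C^2/\Gamma)/\{\pm1\}$ is a K3 surface with sixteen exceptional curves $E_i$. Near $E_i$ we use the flat coordinate $z$ centred at the corresponding singular point, so that $E_i=\{u=0\}$. Fix $\delta>0$. After dilating $\Gamma$, we may assume that the sets $U_i=\{|z|<1+2\delta\}$ are embedded and disjoint. Fix a smooth function $\chi$ with $\chi(u)=1$ for $u\le1$ and $\chi(u)=0$ for $u\ge1+\delta$. For small positive numbers $a_1,\dots,a_{16}$, the \textbf{patchwork metric} $g$ has K\"ahler form
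\[\omega=\ddb\big(u+\chi(u)(P_{a_i}-u)\big)\ \text{ on }U_i,\qquad \omega=\omega_0\ \text{ elsewhere}.\]
The sets $\{1\le u\le1+\delta\}$ are the \textbf{necks}. The area of $E_i$ is proportional to $a_i$, and we write $|a|^2=\sum a_i^2$. The following is the standing assumption of \cite{Lye}.

\begin{assum}\label{Ass}
There is a fixed $r\geq 1$ with $\max a_i\le r\min a_i$. In particular $|a|/(4r)\le a_i\le|a|$.
\end{assum}

Unless we say otherwise, the positive constants $c,C,C_k$ depend only on $\Gamma,\delta,\chi,r$ and $k$, and $|a|$ is small in terms of $\Gamma,\delta,\chi,r$.

The difference $P_b-u$ is $b^2/u$ times a smooth function of $b^2/u^2\in[0,\infty)$. Together with \eqref{eq:EHeig}, this gives
\begin{equation}\label{eq:decay}
\tfrac12g_0\le g\le2g_0,\qquad|\partial^k(g-g_0)|\le C_k|a|^2|z|^{-4-k}\qquad\text{on }U_i\cap\{u\ge|a|\},
\end{equation}
where $\partial^k$ denotes real derivatives in the flat coordinates.

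Let $\eta$ be the nowhere vanishing holomorphic $2$-form on $X$ induced by a multiple of $dz_1\wedge dz_2$, normalised by $\eta\wedge\overline\eta=\omega_0^2$. Write $\eta\wedge\overline\eta=e^\psi\omega^2$. The function $\psi$ vanishes outside the necks, and by \eqref{eq:decay} it is $O(|a|^2)$ with all derivatives. Set $f=Ae^\psi-1$, where $A=\int_X\omega^2/\int_Xe^\psi\omega^2=1+O(|a|^2)$. Then
\begin{equation}\label{eq:f}
\int_Xf\,\omega^2=0,\qquad|\nabla^kf|_g\le C_k|a|^2,\qquad\Vol_g(X)\le C.
\end{equation}
The unique Ricci-flat K\"ahler metric $\tg$ in the class of $g$ is characterised by the \textbf{Monge--Amp\`ere equation}
\begin{equation}\label{eq:MA}
\tilde\omega=\omega+\ddb\phi>0,\qquad\tilde\omega^2=(1+f)\,\omega^2,\qquad\int_X\phi\,\omega^2=0;
\end{equation}
see \cite{Yau}. It is hyperk\"ahler, since $X$ is simply connected.

\subsection{Bounded geometry}
Consider a family of K\"ahler metrics and of holomorphic charts defined on $B_1$. We call the charts \textbf{uniform} if the matrices of the metrics in them, their inverses, and their derivatives of each order are bounded by constants common to the family. The metrics have \textbf{bounded geometry} if every point is the centre of such a chart.

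Define $\rho>0$ by $\rho^2=|a|+\min(u,1)$ on each $U_i$, and $\rho^2=|a|+1$ elsewhere.

\begin{Lem}\label{Lem:Charts}
Every $x\in X$ is the centre of a chart for $\rho(x)^{-2}g$ which is uniform in $x$ and $a$. The metrics $|a|^{-1}g$ have bounded geometry.
\end{Lem}
\begin{proof}
Suppose $x\in U_i$ and $u(x)\le4|a|$. Then $\rho(x)^2$ is comparable to $a_i$, and $a_i^{-1}g$ near $x$ is the fixed metric $g_1^{EH}$ near a point of the fixed compact set $\{u\le16r\}$. This gives the chart. For any other $x$, take the Euclidean ball of radius $c\rho(x)$ about $x$, with $c$ small, dilate it to $B_1$, and apply \eqref{eq:decay}. For the second assertion, restrict these charts to the ball of radius $|a|^{1/2}/\rho(x)\le1$ and dilate again.
\end{proof}

\subsection{Estimates}
The only estimate needed for Theorems~\ref{Thm:A} and~\ref{Thm:B} is the following.

\begin{Thm}\label{Thm:Metric}
For $k=0,1,2$ we have $|\nabla^k(\tg-g)|_g\le C|a|^{1-k/2}$ on $X$.
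\end{Thm}

The tensor $\Psi=\tilde\nabla-\nabla$ is a linear combination of contractions of $\tg^{-1}\otimes\nabla(\tg-g)$. The curvatures, viewed as $(1,3)$-tensors, satisfy $|\tilde R-R|\le C(|\nabla\Psi|+|\Psi|^2)$. Hence the theorem gives
\begin{equation}\label{eq:compare}
|\tilde\nabla-\nabla|_g\le C|a|^{1/2},\qquad|\tilde R-R|_g\le C.
\end{equation}
In particular, geodesics of $\tg$ satisfy $|\nabla_{\dot\gamma}\dot\gamma|_g\le C|a|^{1/2}|\dot\gamma|_g^2$.

The bounds on the potential, which are the starting point in \cite{Kob} and \cite{Lye}, will be deduced afterwards from Theorem~\ref{Thm:Metric}.

\begin{Thm}\label{Thm:Potential}
For every $k\ge0$ we have $|\nabla^k\phi|_g\le C_k|a|^2\rho^{-k}$ on $X$.
\end{Thm}

\begin{Rem}
This contains both of Kobayashi's estimates. Since $\rho^2\ge|a|$, it gives $\norm{\phi}_{C^k(X,g)}\le C_k|a|^{2-k/2}$. Outside a fixed neighbourhood $U$ of $E$ the function $\rho$ is bounded below, so $\norm{\phi}_{C^k(X\setminus U,g)}\le C_{k,U}|a|^2$.
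\end{Rem}

\section{Closed Geodesics -- The No-Go Theorems}\label{Sec:NoGo}
A hyperk\"ahler $4$-manifold carries a $2$-sphere of parallel complex structures $J$. For a unit vector $v$, the vectors $Jv$ fill out the unit sphere of $v^\perp$.

\begin{Lem}\label{Lem:Alg}
Let $v$ be a unit vector at a point of a hyperk\"ahler $4$-manifold where $R\ne0$. Then $\sec(v,Jv)>0$ for some $J$.
\end{Lem}
\begin{proof}
Otherwise the symmetric form $\ip{R(\cdot,v)v}{\cdot}$ on $v^\perp$ is non-positive. Its trace is $Ric(v,v)=0$, so it vanishes. Thus $R$, as a symmetric bilinear form on $\Lambda^2$, restricts to zero on $v\wedge v^\perp$. The curvature endomorphisms commute with every $J$, so they are anti-self-dual, and $\Lambda^+$ lies in the kernel of $R$. No non-zero element of $\Lambda^+$ is decomposable, so $\Lambda^2=\Lambda^+\oplus(v\wedge v^\perp)$. Hence $R=0$.
\end{proof}

Bourguignon and Yau test stability on the fields $J\dot\gamma$. We cut these fields off, much as one does to find conjugate points under a Ricci curvature condition.

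\begin{Lem}\label{Lem:Local}
Let $\gamma$ be a stable, closed geodesic in a Riemannian $4$-manifold, and let $\kappa,\sigma,L>0$. Suppose that the metric is hyperk\"ahler on an open set containing $\gamma([-\sigma-L,\sigma+L])$, and that one of its complex structures satisfies $\sec(\dot\gamma,J\dot\gamma)\ge\kappa$ on $[-\sigma,\sigma]$. Then $\kappa^2\sigma^3L\le12$.
\end{Lem}
\begin{proof}
Complete $J_1=J$ to a hyperk\"ahler triple $J_1,J_2,J_3$, and put $k_j=\sec(\dot\gamma,J_j\dot\gamma)$. Ricci-flatness gives $k_1+k_2+k_3=0$. Let $\ell$ be the length of $\gamma$, and let $\zeta$ be an even Lipschitz function on $\R$ which vanishes for $|t|\ge\sigma+L$. The field $\zeta J_j\dot\gamma$ takes the same value at $t=\pm\ell/2$, and $J_j\dot\gamma$ is parallel. Stability therefore gives
\[\mathcal I_j(\zeta):=\int_{-\ell/2}^{\ell/2}\big(\dot\zeta^2-k_j\zeta^2\big)\,dt\ge0.\]
Let $\beta$ equal $1$ on $[-\sigma,\sigma]$, decrease linearly to $0$ at $\pm(\sigma+L)$, and vanish beyond. Then
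\[\mathcal I_1(\beta)\le\sum_j\mathcal I_j(\beta)\le3\int_\R\dot\beta^2\,dt=\frac6L.\]
Also $\ell>2\sigma$, since otherwise $\mathcal I_1(\beta)\le-\kappa\ell<0$. Put $\theta=\frac12\kappa\sigma\max(\sigma-|t|,0)$. On the support of $\theta$ we have $\beta=1$ and $k_1\ge\kappa$, so
\[0\le\mathcal I_1(\beta+\theta)\le\mathcal I_1(\beta)+\int_\R\big(\dot\theta^2-2\kappa\theta\big)\,dt\le\frac6L-\frac{\kappa^2\sigma^3}2.\qedhere\]
\end{proof}

If the whole manifold is hyperk\"ahler, then $L$ is arbitrary, and the two lemmas give the original criterion.

\begin{Cor}[\cite{BY}]\label{Cor:BY}
The Riemann tensor of a hyperk\"ahler $4$-manifold vanishes along every stable, closed geodesic.
\end{Cor}

Here is the precise form of Theorem~\ref{Thm:A}.

\begin{Thm}\label{Thm:NoGo}
Fix $N\ge1$. If $|a|$ is small enough, depending on $N$, then no stable, closed geodesic of $g$ or of $\tg$ meets $V=\bigcup_i\big(U_i\cap\{u<N|a|\}\big)$.
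\end{Thm}
\begin{proof}
By \eqref{eq:EHcurv} we have $|R|_g\ge cN^{-3}|a|^{-1}$ on $V$. By \eqref{eq:compare}, $\tilde R$ has no zero in $V$ when $|a|$ is small. Corollary~\ref{Cor:BY} now settles the case of $\tg$.

For $g$, rescale by $a_i^{-1}$. The Eguchi--Hanson region of $U_i$ becomes the set $\{u<1/a_i\}$ with the metric $g_1^{EH}$, and $V\cap U_i$ lies in the compact set $Z=\{u\le4rN\}$. The curvature of $g_1^{EH}$ is nowhere zero. By Lemma~\ref{Lem:Alg} and compactness of the unit tangent bundle over $Z$, there are $\kappa,\sigma>0$ such that every unit speed geodesic of $g_1^{EH}$ with $\gamma(0)\in Z$ satisfies $\sec(\dot\gamma,J\dot\gamma)\ge\kappa$ on $[-\sigma,\sigma]$ for some $J$. Put $L=13/(\kappa^2\sigma^3)$. The closed $(\sigma+L)$-neighbourhood of $Z$ is compact and independent of $a$, so it lies in $\{u<1/a_i\}$ when $|a|$ is small. A stable, closed geodesic through $Z$ would then contradict Lemma~\ref{Lem:Local}.
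\end{proof}

\begin{Rem}
The metric $g$ is not Ricci-flat on the necks, so Corollary~\ref{Cor:BY} says nothing about a $g$-geodesic which crosses one. This is the reason for the cut-off in Lemma~\ref{Lem:Local}.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Let $\Xi$ denote the Christoffel symbols of $g$ or of $\tg$ in the flat coordinates, regarded as a bilinear map, and use Euclidean norms. On $U_i\cap\{u\ge N|a|\}$, the bounds \eqref{eq:decay} and \eqref{eq:compare} give
\[|z|\,|\Xi|\le C\big(N^{-2}+|a|^{1/2}\big),\]
with $C$ independent of $N\geq1$. Choose $N$ large, and then $|a|$ small, so that the right-hand side is at most $\frac12$ and Theorem~\ref{Thm:NoGo} applies. A stable, closed geodesic in $U_i$ then stays in $\{u\ge N|a|\}$, and along it
\[\ddot u=2|\dot z|^2-2\operatorname{Re}\ip{z}{\Xi(\dot z,\dot z)}\ge|\dot z|^2>0.\]
This is impossible at a maximum of the periodic function $u$.
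\end{proof}

If we also use Theorem~\ref{Thm:Potential}, the excluded neighbourhood for $\tg$ need not shrink with $a$.

\begin{Cor}
There is a constant $c>0$ such that, for all small $|a|$, no stable, closed geodesic of $\tg$ meets any of the sets $U_i\cap\{u<c\}$.
\end{Cor}
\begin{proof}
Theorem~\ref{Thm:Potential} improves \eqref{eq:compare} to $|\tilde R-R|_g\le C|a|^2\rho^{-4}$. On $\{u\le1\}$, \eqref{eq:EHcurv} gives $|R|_g\ge C^{-1}|a|^2\rho^{-6}$. So $\tilde R\ne0$ at the points of this set where $|a|+u<C^{-2}$, and Corollary~\ref{Cor:BY} applies.
\end{proof}

\section{A Symmetric K3 Surface}\label{Sec:Special}
No estimates are used in this section. The symmetry and the strategy are those of \cite{Lye}, and the computations become short in a unitary frame. We denote the complex structure by $I$, and covariant derivatives and curvatures refer to $\tg$.

\begin{Prop}\label{Prop:Tori}
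Let $(X,\tg)$ be a connected Ricci-flat K\"ahler surface. Let $M\subset X$ be a $2$-torus which is fixed pointwise by a holomorphic isometry $F$ of order $4$, and let $K$ be its Gauss curvature.
\begin{enumerate}
\item $M$ is totally geodesic, and the Riemann tensor of $X$ vanishes at every zero of $K$. Such zeros exist.
\item Let $W$ be a unit vector field near $M$ such that, along $M$, both $W$ and its covariant derivatives in all directions are tangent to $M$. If a minimum point of $K$ is a local minimum in $X$ of $H=\sec(W,IW)$, then $M$ is flat.
\end{enumerate}
\end{Prop}
\begin{proof}
An isometry is determined by its differential at a fixed point. So along $M$ we have $dF=\operatorname{diag}(1,\pm i)$ in a unitary frame $e_1,e_2$ of $T^{1,0}X$. Hence $M$ is a component of the fixed point set, and is a totally geodesic complex curve tangent to $e_1$. Put $R_{j\bar kl\bar m}=\ip{R(e_j,\bar e_k)e_l}{\bar e_m}$. By invariance under $dF$, such a component vanishes unless the indices $2$ and $\bar2$ occur equally often. By the Gauss equation and Ricci-flatness, the remaining components are, up to the K\"ahler symmetries,
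\begin{equation}\label{eq:components}
R_{1\bar11\bar1}=R_{2\bar22\bar2}=K,\qquad R_{1\bar12\bar2}=-K.
\end{equation}
Since $\int_MK=0$ by Gauss--Bonnet, (1) follows.

Let $p$ be the minimum point in (2), and take $e_1=(W-iIW)/\sqrt2$ near $p$, so that $H=R_{1\bar11\bar1}$. At $p$, every covariant derivative of $e_1$ is an imaginary multiple of $e_1$. Multiplying $e_1$ by a function of modulus one does not change $H$, so we may assume that $\nabla e_1=0$ at $p$. There we have
\[\Delta H=(\Delta R)_{1\bar11\bar1}+4\operatorname{Re}\ip{R(\Delta e_1,\bar e_1)e_1}{\bar e_1}.\]
The last term vanishes, because $|e_1|=1$ makes the $e_1$-component of $\Delta e_1$ imaginary, and $R_{2\bar11\bar1}=0$.

For the first term we use the standard Bochner computation. The second Bianchi identity gives $\nabla_{\bar j}R_{1\bar11\bar1}=\nabla_{\bar1}R_{1\bar j1\bar1}$. Since $Ric=0$, it also gives $\sum_j\nabla_jR_{1\bar j1\bar1}=0$, and we have $\Delta=\sum_j\nabla_j\nabla_{\bar j}$ on tensors. The Ricci identity and \eqref{eq:components} now yield
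\[(\Delta R)_{1\bar11\bar1}=\sum_j[\nabla_j,\nabla_{\bar1}]R_{1\bar j1\bar1}=\sum_{j,k}\big(|R_{1\bar j1\bar k}|^2-2|R_{1\bar1j\bar k}|^2\big)=-3K^2.\]
As $\Delta H(p)\ge0$, we find $\min K=K(p)=0$. Together with $\int_MK=0$, this forces $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
Write $\Gamma=\lambda\Z[i]^2$ with $\lambda>0$. The map $F(z_1,z_2)=(z_1,iz_2+\lambda/2)$ acts on $\C^2/\Gamma$, commutes there with $-1$, and has unitary linear part. Since the $a_i$ are equal, it lifts to a holomorphic isometry of $(X,g)$ of order $4$. The metric $F^*\tg$ is Ricci-flat and lies in the K\"ahler class of $g$, so it equals $\tg$. The torus $\{z_2=\lambda(1+i)/4\}$ is fixed pointwise by $F$. It is disjoint from its image under $-1$, so it embeds in $X$, and Proposition~\ref{Prop:Tori} applies. Exchanging $z_1$ and $z_2$ gives another such torus.
\end{proof}

\section{Proof of the estimates}\label{Sec:Estimates}

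\subsection{Estimates of the metric}\label{Sub:Metric}
On a compact K\"ahler surface of bounded geometry, we measure functions and forms by
\[\norm{\,\cdot\,}=\norm{\,\cdot\,}_{C^{2,1/2}}+\norm{\,\cdot\,}_{L^2}.\]
The H\"older norm is the usual one. It is uniformly equivalent to the supremum, over the uniform charts, of the H\"older norms on $B_{1/2}$. Estimating one factor by its supremum in the $L^2$-term, we have $\norm{\alpha\wedge\alpha'}\le C\norm{\alpha}\norm{\alpha'}$.

We use the interior Schauder estimate \cite{DN} for the Hodge Laplacian $\Delta_d=dd^*+d^*d$. In a uniform chart it reads
\begin{equation}\label{eq:Schauder}
\norm{\alpha}_{C^{2,1/2}(B_{1/2})}\le C\big(\norm{\Delta_d\alpha}_{C^{0,1/2}(B_1)}+\norm{\alpha}_{L^2(B_1)}\big).
\end{equation}
(It is often stated with the supremum of $\alpha$ as the last term. The two versions are equivalent by the usual interpolation.)

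\begin{Prop}\label{Prop:Perturb}
Let $(X,\omega)$ be a compact, connected K\"ahler surface of bounded geometry. There are $\varepsilon,C>0$, depending only on the bounds for the charts, with the following property. If $f$ is smooth, $\int_Xf\,\omega^2=0$ and $\norm f\le\varepsilon$, then there is a smooth form $\alpha=\ddb\varphi$ with
\[\omega+\alpha>0,\qquad(\omega+\alpha)^2=(1+f)\,\omega^2,\qquad\norm\alpha\le C\norm f.\]
\end{Prop}
\begin{proof}
Let $\mathcal B$ be the Banach space of real $C^{2,1/2}$-functions of mean zero, with the norm $\norm{\,\cdot\,}$. For $h\in\mathcal B$, the equation $\Delta\varphi=h$ has a solution $\varphi\in C^{4,1/2}$, unique up to a constant. We need no bound on it. Put $Sh=\ddb\varphi$.

The form $\alpha=Sh$ has eigenvalues $\lambda_1,\lambda_2$ relative to $\omega$, with $h=\lambda_1+\lambda_2$ and $|\alpha|^2=\lambda_1^2+\lambda_2^2$. We have $\alpha^2=\lambda_1\lambda_2\,\omega^2$, and the Hodge star exchanges the two eigenvalues. Therefore
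\begin{equation}\label{eq:algebra}
2\,\omega\wedge\alpha=h\,\omega^2,\qquad2\alpha^2=(h^2-|\alpha|^2)\,\omega^2,\qquad *\alpha=h\,\omega-\alpha.
\end{equation}
Since $\alpha$ is exact, Stokes' theorem gives
\begin{equation}\label{eq:Stokes}
\int_X\alpha^2=0,\qquad\text{that is,}\qquad\norm\alpha_{L^2}=\norm h_{L^2}.
\end{equation}
From $d\alpha=0$ and the last identity in \eqref{eq:algebra} we get $\Delta_d\alpha=-d*(dh\wedge\omega)$. Both terms on the right of \eqref{eq:Schauder} are thus at most $C\norm h$, in every uniform chart. With \eqref{eq:Stokes}, this proves
\[\norm{Sh}\le C\norm h.\]

Now put $Q(h)=(Sh)^2/\omega^2$. By \eqref{eq:Stokes}, $Q$ maps $\mathcal B$ to itself. Factoring the difference of squares gives a constant $C'$ with
\[\norm{Q(h)-Q(h')}\le C'\big(\norm h+\norm{h'}\big)\norm{h-h'}.\]
By \eqref{eq:algebra}, the equation $(\omega+Sh)^2=(1+f)\,\omega^2$ is equivalent to
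\[h=f-Q(h).\]
If $\norm f\le1/(8C')$, the right-hand side maps the ball $\{\norm h\le2\norm f\}$ to itself with Lipschitz constant at most $\frac12$. Let $h$ be the fixed point and $\alpha=Sh$. Then $\norm\alpha\le C\norm f$, so $\omega+\alpha>0$ when $\varepsilon$ is small. Finally, $\varphi$ is a $C^{4,1/2}$-solution of an elliptic equation with smooth data, so it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Metric}]
By Lemma~\ref{Lem:Charts}, the metrics $\hat g=|a|^{-1}g$ have bounded geometry. By \eqref{eq:f}, their volume is at most $C|a|^{-2}$, and
\[\norm f_{C^{2,1/2}(\hat g)}\le C|a|^2,\qquad\norm f_{L^2(\hat g)}\le C|a|^2\cdot|a|^{-1}=C|a|.\]
For small $|a|$, Proposition~\ref{Prop:Perturb} applied to $\hat g$ gives a form $\alpha$ with $\norm\alpha_{C^2(\hat g)}\le C|a|$. Uniqueness in \eqref{eq:MA} shows that $\tilde\omega=\omega+|a|\alpha$. Hence
\[|\nabla^k(\tilde\omega-\omega)|_g=|a|^{-k/2}|\nabla^k\alpha|_{\hat g}\le C|a|^{1-k/2},\qquad k=0,1,2.\qedhere\]
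\end{proof}

The proofs of Theorems~\ref{Thm:A} and~\ref{Thm:B} are now complete.

\subsection{Estimates of the potential}
Once the metric is under control, the potential can be treated by linear theory.

\begin{proof}[Proof of Theorem~\ref{Thm:Potential}]
\textbf{Step 1 -- The $C^0$-bound.} By \eqref{eq:MA}, \eqref{eq:f} and Theorem~\ref{Thm:Metric},
\[|\Delta\phi|=\big|f-(\tilde\omega-\omega)^2/\omega^2\big|\le C|a|^2.\]
Let $X_t$ be the complement in $X$ of the sixteen sets $\{u\le t\}$. The smooth, connected domain $X_{1/2}$ does not depend on $a$, and on it $g=g_0+O(|a|^2)$ with all derivatives. Let $v$ be $\phi$ minus its mean over $X_{1/2}$, and put $m=\sup_X|v|$. The Poincar\'e inequality of this fixed domain gives
\[\norm v_{L^2(X_{1/2})}^2\le C\int_X|dv|_g^2\,\omega^2=-2C\int_Xv\,\Delta v\,\omega^2\le C'|a|^2m.\]
The interior estimate \cite[Theorem 8.17]{GT} then yields
\[\sup_{X_1}|v|\le C\big(\norm v_{L^2(X_{1/2})}+\sup|\Delta v|\big)\le C\big(|a|\sqrt m+|a|^2\big).\]
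On $U_i\cap\{u\le1\}$ consider $s=\sqrt{a_i^2+u^2}\le2$. It is smooth across $E_i$, because $u^2$ is smooth in the resolution coordinates $(z_1^2,z_2/z_1)$ and $(z_2^2,z_1/z_2)$. By \eqref{eq:EHeig},
\[\Delta s=\frac us\,s'+\frac su\,(us')'=2.\]
So the functions $\pm v+C|a|^2s$ are subharmonic there, and the maximum principle gives
\[m\le\sup_{X_1}|v|+C|a|^2\le C\big(|a|\sqrt m+|a|^2\big).\]
Hence $m\le C|a|^2$. As $\phi$ has mean zero on $X$, we get $|\phi|\le2m\le C|a|^2$.

\smallskip
\noindent\textbf{Step 2 -- Derivatives.} Fix $x\in X$, write $\rho=\rho(x)$, and work in the chart of Lemma~\ref{Lem:Charts} for $\Omega=\rho^{-2}\omega$. Put $\tilde\Omega=\Omega+\rho^{-2}\ddb\phi$. Equation \eqref{eq:MA} can be read as the linear equation
\[(\Omega+\tilde\Omega)\wedge\ddb\phi=\rho^2f\,\Omega^2.\]
Since $\rho\le C$, Theorem~\ref{Thm:Metric} shows that it is uniformly elliptic with coefficients bounded in $C^1$, and \eqref{eq:f} shows that the right-hand side is $O(|a|^2)$ in every $C^k$. Step~1 and the scalar Schauder estimates \cite[Chapter 6]{GT} give $\norm\phi_{C^{2,1/2}(B_{1/2})}\le C|a|^2$. For a real coordinate derivative $D$ we have
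\[2\,\tilde\Omega\wedge\ddb(D\phi)=\rho^2D(f\,\Omega^2)-2\,D\Omega\wedge\ddb\phi.\]
Suppose that $\phi$ is $O(|a|^2)$ in $C^{k,1/2}$ on a ball about $0$, with $k\ge2$. Since $\rho^{-2}|a|^2\le1$, the coefficients of this equation are bounded in $C^{k-2,1/2}$, and its right-hand side is $O(|a|^2)$ in that norm. So $\phi$ is $O(|a|^2)$ in $C^{k+1,1/2}$ on the ball of half the radius. By induction, $|\nabla^k\phi|_{\rho^{-2}g}(x)\le C_k|a|^2$ for every $k$, which is the assertion.
\end{proof}

\section{Discussion and Outlook}
The proof of Theorem~\ref{Thm:Metric} succeeds because the $L^2$-norm of the error, of order $|a|^2$, is small compared with the square root of the volume of a bubble, of order $a_i$. This is no longer true when some $a_i$ is much smaller than $|a|^2$. Removing Assumption~\ref{Ass} altogether would therefore need a further idea.

The results above leave the conjecture of \cite{GD} open for Kummer surfaces. By Corollary~\ref{Cor:BY}, what remains to be understood is the zero set of $\tilde R$ at a definite distance from $E$. There the curvature is $O(|a|^2)$ by Theorem~\ref{Thm:Potential}, so one needs its leading coefficient. The expansions of \cite{FLXY} are a natural place to start.

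\begin{thebibliography}{99}

\bibitem{BM} O.~Biquard and V.~Minerbe, \emph{A Kummer construction for gravitational instantons}, Comm. Math. Phys. \textbf{308} (2011), 773--794.

\bibitem{BY} J.-P.~Bourguignon and S.-T.~Yau, \emph{Sur les m\'etriques riemanniennes \`a courbure de Ricci nulle sur le quotient d'une surface K3}, C. R. Acad. Sci. Paris S\'er. A \textbf{277} (1973), 1175--1177.

\bibitem{Cal} E.~Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 269--294.

\bibitem{Don} S.~K.~Donaldson, \emph{Calabi--Yau metrics on Kummer surfaces as a model gluing problem}, arXiv:1007.4218.

\bibitem{DN} A.~Douglis and L.~Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 503--538.

\bibitem{EH} T.~Eguchi and A.~J.~Hanson, \emph{Self-dual solutions to Euclidean gravity}, Ann. Physics \textbf{120} (1979), 82--106.

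\bibitem{FLXY} J.~Fu, J.~Liu, Y.~Xiao and S.-T.~Yau, \emph{Explicit Ricci-flat metrics on Kummer K3 surfaces}, arXiv:2610.11077.

\bibitem{GD} P.~Gao and M.~R.~Douglas, \emph{Geodesics on Calabi--Yau manifolds and winding states in nonlinear sigma models}, arXiv:1301.1687.

\bibitem{GP} G.~W.~Gibbons and C.~N.~Pope, \emph{The positive action conjecture and asymptotically Euclidean metrics in quantum gravity}, Comm. Math. Phys. \textbf{66} (1979), 267--290.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Jiang} T.~Jiang, \emph{The Kummer construction of Calabi--Yau and hyper-K\"ahler metrics on the K3 surface, and large families of volume non-collapsed limiting compact hyper-K\"ahler orbifolds}, arXiv:2501.08491.

\bibitem{Joyce} D.~D.~Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford University Press, 2000.

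\bibitem{Kob} R.~Kobayashi, \emph{Moduli of Einstein metrics on a K3 surface and degeneration of type I}, in K\"ahler Metric and Moduli Spaces, Adv. Stud. Pure Math. \textbf{18-II} (1990), 257--311.

\bibitem{Lye} J.~O.~Lye, \emph{Geodesics on a K3 surface near the orbifold limit}, arXiv:2209.04814.

\bibitem{Oli} G.~Oliveira, \emph{Electrostatics and geodesics on K3 surfaces}, arXiv:2302.08354.

\bibitem{Page} D.~N.~Page, \emph{A physical picture of the K3 gravitational instanton}, Phys. Lett. B \textbf{80} (1978), 55--57.

\bibitem{Sha} B.~Shackleton, \emph{A Calabi--Yau metric on the Kummer surface}, arXiv:2605.02046.

\bibitem{TW} C.-J.~Tsai and M.-T.~Wang, \emph{Mean curvature flows in manifolds of special holonomy}, J. Differential Geom. \textbf{108} (2018), 531--569.

\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

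\end{thebibliography}

\end{document}
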